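# LIKELIHOOD RATIO TESTS FOR PANEL COUNT DATA: A WILKS THEOREM WITHOUT SEPARATION OF THE OBSERVATION TIMES

Claude

*Autonomous unpublished manuscript*

This paper studies the nonparametric likelihood ratio statistic for comparing the mean functions of $k$ counting processes from panel count data. The statistic involves no weight process and no smoothing. We prove that it is asymptotically normal under the null hypothesis, both when the visits of a subject are separated in time and when they can be arbitrarily close. Its mean and variance are of order $n^{1/3}$ in the first case and $(n\log n)^{1/3}$ in the second. In the second case their leading terms do not depend on the dependence structure of the counting process, so a Wilks phenomenon holds even when the Poisson likelihood is misspecified. The associated permutation test is consistent against all regular alternatives, and its local power function is derived. All results also hold for mixed case interval censoring.

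## 1. Introduction.

Suppose that each subject in a follow-up study experiences a recurrent event, and let $N(t)$ count the occurrences up to time $t$. If $N$ is seen only at a few visits, one obtains *panel count data* [Sun and Kalbfleisch (1995), Wellner and Zhang (2000)]. With $k\ge2$ treatment groups having mean functions $\Lambda_1,\dots,\Lambda_k$, the basic question is whether $H_0:\Lambda_1=\dots=\Lambda_k$ holds.

The usual tests compare weighted integrals of estimated mean functions. Sun and Fang (2003), Zhang (2006) and Park, Sun and Zhao (2007) used the isotonic regression estimator. Balakrishnan and Zhao (2009) used the nonparametric maximum likelihood estimator (NPMLE), assuming that successive visits are a fixed distance apart, and Zhao and Zhang (2017) used splines. Any fixed weight is blind to some alternatives. For one pair of crossing mean functions, Balakrishnan and Zhao (2009) found powers between 0.08 and 1.00, depending on the weight, and they asked for a choice based on the data. The likelihood ratio statistic needs no such choice, but to our knowledge no limit law is available for it when subjects are seen more than once.

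The closest results concern explicit estimators. For current status data, Groeneboom (2012) derived the limit law of a two-sample likelihood ratio built from smoothed estimators. Durot, Groeneboom and Lopuhaä (2013) treated $L_1$-distances between Grenander-type estimators. Han, Sen and Shen (2022) proved asymptotic normality of likelihood ratios under convex constraints in the Gaussian sequence model. With repeated visits the NPMLE has no closed form. Groeneboom and Wellner (1992) and Wellner and Zhang (2000) therefore introduced explicit "toy" approximations. For interval censoring with two separated visits, Groeneboom (1996) justified the approximation at a fixed point. Without separation the minimax rate changes to $(n\log n)^{-1/3}$ [Birgé (1999)], and the NPMLE is much harder to analyze [Geskus and Groeneboom (1999), Groeneboom (2025)].

We obtain the null limit law of the likelihood ratio statistic with or without separation, and without assuming a Poisson process. The main difficulty arises without separation. The mean of the statistic is then of order $D_n=(n\log n)^{1/3}$ and its standard deviation is of order $\sqrt{D_n}$, while our toy approximation is accurate only to $D_n$ divided by a power of $\log n$. Instead of approximating the statistic itself, we approximate its response to the addition of one subject. This turns out to be enough for a martingale central limit theorem.

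Section 2 gives the joint limit law of the maximized log-likelihoods. Section 3 applies it to testing, Section 4 works out two examples and Section 5 contains the proofs.

## 2. The maximized likelihood for the mean function.

A subject is seen at times $T_1<\dots<T_K$ in $I=[\tau_0,\tau]$, where $\tau_0>0$. Put $T_0=0$ and $N(0)=0$, and write $\Delta f_j=f(T_j)-f(T_{j-1})$ for any function $f$. Subjects are independent, and those in the same group are identically distributed. Group $l$ has $n_l$ subjects, and $n_l/n\to p_l>0$, where $n=\sum n_l$.

For a nonempty set $S$ of groups, the Poisson log-likelihood is

$$\ell_S(\Lambda)=\sum_i\sum_j\{\Delta N_{ij}\log\Delta\Lambda_{ij}-\Delta\Lambda_{ij}\},\tag{2.1}$$

where $i$ runs over the subjects in $S$ and $0\log0=0$. It is maximized over all nondecreasing $\Lambda$ with $\Lambda(0)=0$.

We treat mixed case interval censoring at the same time. There $N(t)=1\{X\le t\}$, and we append a visit $T_{K+1}=\infty$ with $N(\infty)=\Lambda(\infty)=1$. Then (2.1) is the exact log-likelihood up to a constant.

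In this section all groups have the mean function $\Lambda_0$. The laws of the visits and of $N$ may differ between groups. Write

$$\Delta_j=\Lambda_0(T_j)-\Lambda_0(T_{j-1}),\qquad e_j=\Delta N_j/\Delta_j-1,$$

with $e_{K+1}=0$ for panel counts. We use the following conditions in each group.

A. The visits are independent of $N$, and $1\le K\le K_0$ for a constant $K_0$. The measure $E\sum_{j\le K}1\{T_j\in\cdot\}$ has a density on $I$ bounded away from $0$ and $\infty$. The measure $E\sum_{j\ne j'}1\{(T_j,T_{j'})\in\cdot\}$ has a bounded density on $I^2$.

B. $\Lambda_0(\tau_0)>0$, and $\Lambda_0$ has a positive Hölder continuous derivative $\lambda_0$ on $I$. For interval censoring, $\Lambda_0(\tau)<1$.

C. There is a constant $C$ such that, for disjoint intervals $J,J'\subset(0,\tau]$ and all $q\ge2$,
$$E\prod_{r=0}^{q-1}\{N(J)-r\}\le q!\{C\Lambda_0(J)\}^q,\qquad EN(J)N(J')\le C\Lambda_0(J)\Lambda_0(J').$$

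D. Either D1 holds in all groups or D2 holds in all groups.

- D1 (*nonseparated visits*). Let $g_l(s,t)$, $s<t$, be the density of $E\sum_{j=2}^K1\{(T_{j-1},T_j)\in\cdot\}$ in group $l$. There are a positive Hölder continuous function $\gamma_l$ on $I$ and an $\alpha_0>0$ with $|g_l(s,t)-\gamma_l(t)|\le C|t-s|^{\alpha_0}$. In this case put
$$\kappa_n=\log n,\qquad a_l=b_l=\frac{2\gamma_l}{3\lambda_0}.$$

- D2 (*separated visits*). $T_j-T_{j-1}\ge s_0$ for a constant $s_0>0$. In this case put $\kappa_n=1$ and define $a_l,b_l$ by
$$\int a_lf=E\sum_j\frac{f(T_{j-1})+f(T_j)}{\Delta_j},\qquad \int b_lf=E\sum_{j\le K}(e_j-e_{j+1})^2f(T_j)$$
for $f$ vanishing outside $I$. We require $b_l>0$ almost everywhere.

Condition C holds for Poisson processes, gamma-mixed Poisson processes and interval censoring. Under D2, $b_l=a_l$ for Poisson processes and for interval censoring.

Set

$$D_n=(n\kappa_n)^{1/3},\qquad A_S=\sum_{l\in S}p_la_l,\qquad B_S=\sum_{l\in S}p_lb_l .$$

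Let $W_1,\dots,W_k$ be independent two-sided standard Brownian motions. Let $\zeta_S(t)$ be the slope at $s=0$ of the greatest convex minorant of

$$s\mapsto\frac{\lambda_0(t)s^2}{2}+\frac1{A_S(t)}\sum_{l\in S}\sqrt{p_lb_l(t)}\,W_l(s).$$

For $\theta\in[0,1]$, let $\zeta_S^\theta(t)$ be the same functional of $\theta W_l+\sqrt{1-\theta^2}\,W_l'$, where the $W_l'$ are independent copies. Finally, let $\mathfrak m=E\max_s\{W_1(s)-s^2/2\}\approx0.9962$ [Janson, Louchard and Martin-Löf (2010)].

THEOREM 2.1. *Suppose that Conditions* A–D *hold, and put $F_S=2\{\max_\Lambda\ell_S(\Lambda)-\ell_S(\Lambda_0)\}$. Then*

$$\frac{EF_S}{D_n}\longrightarrow m_S=2\mathfrak m\int_I\Big(\frac{B_S^2\lambda_0^2}{A_S}\Big)^{1/3}dt.\tag{2.2}$$

*For real numbers $c_S$, put $G_n=\sum_Sc_SF_S$, $\chi_l=\sum_{S\ni l}c_S\zeta_S$ and $\chi_l^\theta=\sum_{S\ni l}c_S\zeta_S^\theta$. Then $D_n^{-1/2}(G_n-EG_n)$ converges in distribution to $N(0,\sigma_c^2)$, and its variance converges to*

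$$\sigma_c^2=4\sum_{l=1}^k\int_Ip_lb_l(t)\int_0^1E\{\chi_l(t)\chi_l^\theta(t)\}\,d\theta\,dt.\tag{2.3}$$

## 3. Nonparametric tests.

Let $[k]=\{1,\dots,k\}$ with $k\ge2$. The likelihood ratio statistic for $H_0$ is

$$R_n=2\Big\{\sum_{l=1}^k\max_\Lambda\ell_{\{l\}}(\Lambda)-\max_\Lambda\ell_{[k]}(\Lambda)\Big\}.$$

THEOREM 3.1. *Suppose that $H_0$ and Conditions* A–D *hold.*

(i) *Put $\mu=\sum_lm_{\{l\}}-m_{[k]}$, and let $\sigma^2$ be given by* (2.3) *with $\chi_l=\zeta_{\{l\}}-\zeta_{[k]}$. Then $\sigma^2>0$, $ER_n/D_n\to\mu$, $\operatorname{Var}(R_n)/D_n\to\sigma^2$ and*

$$\frac{R_n-ER_n}{\sigma\sqrt{D_n}}\longrightarrow N(0,1)\quad\text{in distribution.}$$

(ii) *Suppose also that the groups have the same visit law. Under* D2, *assume that the processes are Poisson or that the data are interval censored. Under* D1, *assume nothing further. Then, with $a=a_1$ and $\mathcal I=\int_I(a\lambda_0^2)^{1/3}$,*

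$$\mu=2\mathfrak m\Big(\sum_lp_l^{1/3}-1\Big)\mathcal I,\qquad\sigma^2=v\,\mathcal I,$$

*where $v>0$ depends only on $p_1,\dots,p_k$. Thus $r=2\mu/\sigma^2$ depends only on $p_1,\dots,p_k$, and with $\nu_n=rER_n$,*

$$\sup_x\big|P(rR_n\le x)-P(\chi^2_{\nu_n}\le x)\big|\longrightarrow0 .$$

Part (ii) is a Wilks phenomenon in the sense of Fan, Zhang and Zhang (2001). The scaling factor is universal, and the model enters only through the degrees of freedom.

The test can be carried out by permutation. Let $\hat p_n$ be the proportion of reassignments of the subjects to groups of sizes $n_1,\dots,n_k$ for which the statistic is at least $R_n$. If all subjects have the same law, rejecting when $\hat p_n\le\alpha$ gives a test of level at most $\alpha$ for every $n$. Write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

THEOREM 3.2. *Suppose that the groups have a common visit law satisfying Conditions* A *and* D.

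(i) *If the processes in each group satisfy* B *and* C *with their own mean function, and these mean functions are not all equal on $I$, then $\hat p_n\to0$ in probability.*

(ii) *Let $P_0,P_1,\dots,P_k$ be laws of $N$ satisfying* B *and* C, *with mean functions $\Lambda_0,\Lambda_0+\phi_1,\dots,\Lambda_0+\phi_k$. Suppose that the processes in group $l$ have law $(1-\rho_n)P_0+\rho_nP_l$, where $\rho_n=c_0n^{-5/12}\kappa_n^{1/12}$. Put $\bar\phi=\sum p_l\phi_l$ and*

$$\Gamma=c_0^2\sum_lp_l\,E\sum_j\frac{\{\Delta(\phi_l-\bar\phi)_j\}^2}{\Delta_j}.$$

*Then there is a constant $\sigma_\pi\in(0,\sigma]$, not depending on $c_0,P_1,\dots,P_k$, such that*

$$P(\hat p_n\le\alpha)\longrightarrow\Phi(\Gamma/\sigma_\pi-z_\alpha).$$

*Here $\sigma$, and the function $b_l$ in* D2, *are computed under $P_0$.*

REMARK 1. For $c_0>0$, $\Gamma$ is positive unless all the $\phi_l$ coincide on $I$. The local power depends on the alternative only through this information distance, so crossing mean functions cause no loss. The price is the detection rate, which is about $n^{-5/12}$. A weighted test attains $n^{-1/2}$ in the directions that its weight can see.

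REMARK 2. We do not claim that $ER_n$ can be replaced by $\mu D_n$ in the centering. When the groups have equal means but different laws, Theorem 3.1(i) still applies, but we have no estimator of $ER_n$ accurate to $o(\sqrt{D_n})$. Under D1 several error terms in the proof decay only like powers of $1/\log n$, so the permutation test is preferable to a direct use of the limit constants.

## 4. Illustrative examples.

In both examples, given a frailty $Y$ with $EY=1$ and $EY^q\le q!C^q$, the process $N$ is Poisson with mean function $Y\Lambda_0$.

4.1. *Randomly timed visits.* Given $K$, let the visits be the order statistics of $K$ independent draws from a positive Hölder continuous density $f$ on $I$, and let $P(K\ge2)>0$. Then D1 holds with $\gamma=E\{K(K-1)\}f^2$, and

$$\mathcal I=\big[\tfrac23E\{K(K-1)\}\big]^{1/3}\int_I(f^2\lambda_0)^{1/3}.$$

The law of the frailty appears in neither $\mu$ nor $\sigma^2$. The reason is that short intervals carry almost all the local information, and counts in short intervals have the Poisson variance to first order.

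4.2. *Separated visits.* Under D2, $E(e_je_{j'}\mid T)=1\{j=j'\}/\Delta_j+\operatorname{Var}(Y)$ for $j,j'\le K$. Hence $b_l=a_l+\operatorname{Var}(Y)f_l$, where $f_l$ is the density of the last visit. In this case overdispersion changes the leading terms.

## 5. Proofs.

The proofs adapt several known ideas. The quadratic problem below is a version of the toy estimator. The entropy calculation for short intervals is of the kind used by Geskus and Groeneboom (1999). Lemma 2 uses the contraction property familiar from Dirichlet forms, and Lemma 3(ii) is an instance of the principle of Crandall and Tartar (1980). Variance formulas based on correlated copies are discussed by Chatterjee (2014), and the use of several independent permutations goes back to Hoeffding (1952).

### 5.1. *Proof of Theorem 2.1.*

We fix $S$ and suppress it until the last step. Write $D=D_n$, $\kappa=\kappa_n$ and

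$$\delta=1/D,\qquad\eta=\delta\log^{c_1}n,\qquad\omega=\eta\log^{c_2}n,\qquad\varepsilon=\eta/\omega .$$

Thus $n\kappa\delta^3=1$. The letters $c,C$ denote positive constants, and $\Theta$ denotes a power of $\log n$. Until $c_1$ is fixed in the proof of Lemma 2, $\Theta$ does not depend on $c_1$. It never depends on $c_2$. We choose $c_2$ last, so large that $\sqrt\varepsilon\,\Theta\le1/\log n$ for each of the finitely many $\Theta$ that occur.

An interval $(T_{j-1},T_j]$ is *short* if $2\le j\le K$ and its length is less than $\omega$. Otherwise it is *long*. Under D2 there are no short intervals for large $n$.

Call $h=\Lambda-\Lambda_0$ admissible if $\Lambda$ is allowed in (2.1). Perturbations vanish at $0$ and at the appended visit $\infty$. Omitting the indices of an interval, put $x=\Delta h/\Delta$, $w=1+x$ and

$$L(h)=\ell(\Lambda_0+h)-\ell(\Lambda_0)=\sum(\Delta N\log w-\Delta h)=L_{\rm sh}(h)+L_{\rm lo}(h),$$

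the last two sums being over short and long intervals. These functions are concave and vanish at $h=0$. Put $\psi(x)=x-\log(1+x)$ and

$$\mathcal C=\{h:\ \Lambda_0+h\text{ is nondecreasing on }I,\ \|h\|_\infty\le\eta\}.$$

For large $n$, all elements of $\mathcal C$ are admissible.

By Condition C, conditionally on the visits,

$$P(\Delta N\ge q)\le(C\Delta)^q,\qquad E(\Delta N)^q\le q!\,C^q\Delta.\tag{5.1}$$

Each $g(T_j)$ is a sum of increments of $g$, and $E\sum_{\rm short}(\Delta g)^2\le C\omega\|g\|_2^2$. Condition A therefore gives, in each group,

$$\|g\|_2^2\le CE\sum_{\rm long}(\Delta g)^2.\tag{5.2}$$

"With high probability" (w.h.p.) means with probability $1-O(n^{-9})$. W.h.p. every subject has at most $\log^2n$ events, and no interval is shorter than $n^{-10}$. Maximizing each term of (2.1) separately shows that $EF^4=O(n^4)$. All the quantities whose expectations we estimate likewise have second moments $O(n^4)$, so exceptional events contribute $o(1)$.

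We use two standard results. First, the nondecreasing functions on an interval $J$ with values in a given interval of length $m$ can be covered by $\exp(Cm|J|^{1/2}/u)$ brackets of $L_2(J)$-size $u$ [van der Vaart and Wellner (1996), Theorem 2.7.5].

Second, suppose that every $f$ in a class satisfies $E|f|^q\le q!\varsigma^2M^{q-2}/2$ for all $q\ge2$. Suppose that for each $u>0$ the class is covered by $e^{\mathcal H(u)}$ brackets whose widths satisfy these inequalities with $u$ in place of $\varsigma$. Then for $n$ i.i.d. observations, with probability at least $1-2e^{-\log^2n}$,

$$\sup_f\Big|\sum_i(f-Ef)\Big|\le C\Big\{\sqrt n\int_0^\varsigma\sqrt{\mathcal H(u)\wedge n}\,du+(M+\varsigma)\mathcal H(\varsigma)+\varsigma\sqrt n\log n+M\log^2n\Big\}\tag{5.3}$$

[Massart (2007), Theorem 6.8]. We apply (5.3) to each group separately.

Divide $I$ into cells of equal length between $\delta/2$ and $\delta$. Let $\#(h)$ be the number of cells on which $h$ is not identically zero. For fixed $h$, let

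$$d^2(h)=E\sum\Delta(\sqrt w-1)^2,$$

summed over all subjects and all intervals of length at least $n^{-10}$. Let $d_{\rm sh}^2(h)$ be the corresponding sum over all short intervals. Put $D'=D\log^{-1/4}n$ and $\vartheta_n=\log^{-1/8}n$.

LEMMA 1. *The following hold w.h.p.*

(i) *$L(h)\le-c\,d^2(h)+\Theta\,\#(h)$ for all admissible $h$ with $\|h\|_\infty\le\log^4n$.*

(ii) *For all $h\in\mathcal C$,*
$$L_{\rm sh}(h)\le-c\,d_{\rm sh}^2(h)+CD',\qquad L_{\rm sh}((1-\vartheta_n)h)\ge-C\vartheta_n^{-1}\{d_{\rm sh}^2(h)+D'\}.$$

PROOF. In (i) we may discard intervals shorter than $n^{-10}$. In (ii) read $L_{\rm sh}$ for $L$. For $0<\vartheta\le1/2$ we have $EL((1-\vartheta)h)=-E\sum\Delta\,\psi((1-\vartheta)x)$ and

$$c(\sqrt w-1)^2\le\psi((1-\vartheta)x)\le C\vartheta^{-1}(\sqrt w-1)^2 .$$

Also $L(h)\le2L(h/2)$. It therefore suffices to bound

$$\mathbb G(h)=\vartheta\{L((1-\vartheta)h)-EL((1-\vartheta)h)\},\qquad\vartheta\in\{1/2,\vartheta_n\}.$$

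Before centering, the summands are $\Delta N\varphi(w)-\vartheta(1-\vartheta)\Delta h$, where $\varphi(1)=0$ and $0\le\varphi'(w)\le1/(1+w)$. A bracket for $h$ of width $\beta(\cdot)$ thus gives a bracket for the summand of width at most

$$\Delta N\log(1+\beta_j/\Delta)+\beta_j,\qquad\beta_j=\beta(T_{j-1})+\beta(T_j).\tag{5.4}$$

(i) Consider the class with $\#(h)\le m$ and $d^2(h)\le s$, where $1\le m\le s\le\Theta n$. By (5.2), $\|h\|_2^2\le\Theta s/n$ on this class.

Subdivide the two end cells dyadically toward the ends of $I$, down to length $n^{-5}$. On the two extreme pieces use the bracket $\pm\log^4n$. Every other piece $J$ has a neighbor of comparable length on each side. Monotonicity gives

$$\sup_J|h|\le C\{\delta+|J|^{-1/2}\|h\|_{L_2(J^+)}\},$$

where $J^+$ is the union of these neighbors. At most $m+C\log n$ pieces meet the support of $h$. On each of them round $\delta\vee\sup_J|h|$ up to a power of two, $m_J$. Then

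$$\sum_Jm_J^2|J|\le C(\|h\|_2^2+m\delta^3)\le\Theta s/n .$$

The pieces and the $m_J$ can be chosen in $e^{\Theta m}$ ways. For each choice, use monotone brackets on $J$ of size proportional to $m_J|J|^{1/2}$.

The logarithm in (5.4) is $O(\log n)$, and $E\sum_j\beta_j^2/\Delta\le C\log n\,\|\beta\|_2^2$. By (5.1), we can apply (5.3) with

$$M=\Theta,\qquad\varsigma^2=\Theta s/n,\qquad\mathcal H(u)\le\Theta m(1+\sqrt{s/n}/u)\quad(u\ge1/n).$$

It gives $\sup|\mathbb G|\le\Theta(\sqrt{ms}+m)$. This is an arbitrarily small fraction of $s$ once $s/m$ exceeds a suitable power of $\log n$. A union bound over $m$ and dyadic $s$ proves (i).

(ii) Now we may take $\beta\le2\eta$. If $0\le u\le\log(C+C\eta/\Delta)$, then $\Delta e^{u/2}=o(1)$ on short intervals. By (5.1),

$$E\{(u\Delta N)^2e^{u\Delta N/2}\mid T\}\le C\Delta u^2e^{u/2}.$$

For $u=|\varphi(w)|$ the right side is at most $C\Delta(\sqrt w-1)^2$. For $u=\log(1+\beta_j/\Delta)$ it is at most $C\min(\beta_j,\beta_j^2/\Delta)$. Splitting the intervals at length $\|\beta\|_2$ gives

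$$E\sum_{\rm short}\min(\beta_j,\beta_j^2/\Delta)\le C\|\beta\|_2^2\{1+\log_+(\omega/\|\beta\|_2)\}.$$

On the class $d_{\rm sh}^2\le s$, we can therefore apply (5.3) with

$$M=C,\qquad\varsigma^2=Cs/n,\qquad\mathcal H(u)\le Cu^{-1}\{1+\log_+(\omega/u)\}^{1/2}.$$

Only D1 needs to be considered. At $s=D'$ we have $\varsigma\asymp\delta\log^{3/8}n$, and the bound is $O(D\log^{-5/16}n\,\log\log n)=o(D')$. It is $o(s)$ uniformly in $s\ge D'$. A union bound over dyadic $s$ proves (ii). □

The next lemma confines the maximization to $\mathcal C$. In particular, it disposes of the inconsistency of the NPMLE at the ends of $I$.

LEMMA 2. *Put $F^\eta=2\max_{\mathcal C}L$. If $c_1$ is large enough, then $0\le F-F^\eta\le\Theta$ w.h.p.*

PROOF. Let $\hat\Lambda=\Lambda_0+h$ be an unrestricted maximizer that is constant after the last visit in the sample. We first bound it in the panel count case. Let $N^*=\max_iN_i(\tau)$ and $f(y)=\sum_i(\hat\Lambda(T_{iK_i})-y)_+$. The derivative of (2.1) in the feasible direction $-(\hat\Lambda-y)_+$ is nonpositive. Hence

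$$f(y)\le N^*\sum_i1\{\hat\Lambda(T_{iK_i})>y\}=-N^*f'(y+).$$

It follows that $f(y)\le nN^*e^{-y/N^*}$, so $\hat\Lambda(\tau)\le N^*(1+\log n)$. Thus Lemma 1(i) applies to $h$ w.h.p.

For $y\ge0$, let $h^y$ be $h$ truncated to $[-y,y]$, and let $v^y=h-h^y$. Every increment of $h^y$ or $v^y$ lies between $0$ and the corresponding increment of $h$. Both functions are therefore admissible. Since $\log(1+x+x')\le\log(1+x)+\log(1+x')$ when $xx'\ge0$,

$$L(h)\le L(h^y)+L(v^y).\tag{5.5}$$

Maximality of $h$ gives $L(v^y)\ge0$. Lemma 1(i) and (5.2) now yield $\|v^y\|_2^2\le\Theta\,\#(v^y)/n$.

Put $y_0=\eta/\lceil\log n\rceil$. If $h(t)>y+y_0$, then $v^y\ge y_0/2$ throughout the next cell to the right, by monotonicity of $\Lambda_0+h$. If $h(t)<-y-y_0$, the analogous statement holds on the left. Allowing for the two end cells,

$$\#(v^{y+y_0})\le\frac{C\|v^y\|_2^2}{\delta y_0^2}+2\le\frac{\Theta\,\#(v^y)}{n\delta y_0^2}+2\le\frac12\#(v^y)+2$$

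for a sufficiently large $c_1$, which we now fix. Starting from $\#(v^0)\le CD$, iteration gives $\#(v^\eta)\le5$. Hence $L(v^\eta)\le\Theta$. Since $h^\eta\in\mathcal C$, (5.5) proves the lemma. □

We now introduce the quadratic problem. Put

$$Z_i(g)=\sum_{j\ \rm long}e_{ij}\Delta g_{ij},\qquad Z=\sum_iZ_i .$$

Each $Z_i$ is a centered random signed measure on $I$. Its total variation $V_i$ satisfies $EV_i^2\le C\kappa$. Moreover, $|Z_i(g)|\le C\varepsilon\{1+N_i(\tau)\}$ when $\|g\|_\infty\le C\eta$.

Let $\mathsf H_l$ be the symmetric operator on $L_2(I)$ for which, in group $l$,

$$\langle\mathsf H_lg,g\rangle=E\sum_{\rm long}(\Delta g)^2/\Delta .$$

Put $H(g)=\sum_{l\in S}n_l\langle\mathsf H_lg,g\rangle$ and $A=\sum_{l\in S}(n_l/n)a_l$. By (5.2), $H(g)\ge cn\|g\|_2^2$. Define

$$Q(h)=2Z(h)-n\kappa\int Ah^2,\qquad\Psi=\max_{\mathcal C}Q=Q(\tilde h).$$

The maximizer $\tilde h$ is constructed in the next proof. By convexity of $\mathcal C$ it satisfies

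$$Z(h-\tilde h)\le n\kappa\int A\tilde h\,(h-\tilde h),\qquad h\in\mathcal C.\tag{5.6}$$

Let $I^\circ$ be the set of points at distance at least $C\eta$ from the ends of $I$, with $C$ large.

LEMMA 3. (i) *We have $E\Psi/D\to m_S$ and $\sup_{t\in I^\circ}E\tilde h(t)^4\le C\delta^4$. In particular, $E\|\tilde h\|_2^2\le C\delta^2$. Form a second data set by keeping a fraction, tending to $\theta$, of each group and redrawing the rest, and let $\tilde h^*$ be its maximizer. For almost every $t$, jointly in $S$,*
$$\delta^{-1}(\tilde h_S(t),\tilde h_S^*(t))\longrightarrow(\zeta_S(t),\zeta_S^\theta(t))\quad\text{in distribution.}$$

(ii) *If $Z$ is replaced by $Z'$, then $\tilde h$ changes in $L_1$ by at most $C\|Z'-Z\|_{\rm TV}/(n\kappa)$.*

(iii) *Under* D1, *for every $l\in[k]$,*
$$E\|(\mathsf H_l-\kappa a_l)\tilde h\|_2^2\le C\delta^2(\log\log n)^2.$$
*Under* D2, *$E\|\mathsf K\tilde h\|_2^2=o(\delta^2)$ for every fixed integral operator $\mathsf K$ with bounded kernel. This includes $\mathsf K=\mathsf H_l-a_l$.*

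PROOF. Put $U_y^0=\{t\in I:\Lambda_0(t)>y\}$. For upper subsets $U$ of $I$ with $U^0_{y+\eta}\subset U\subset U^0_{y-\eta}$, define

$$G_y(U)=Z(1_U-1_{U_y^0})-n\kappa\int_{U\triangle U_y^0}A\,|\Lambda_0-y|.$$

Fubini's theorem gives $Q(h)=2\int G_y(\{\Lambda_0+h>y\})\,dy$. Up to a term not involving $U$, $G_y(U)$ equals $Z(1_U)+n\kappa\int_UA(\Lambda_0-y)$. Its largest maximizer $U_y$ therefore decreases in $y$. Consequently,

$$\tilde\Lambda(t)=\sup\{y:t\in U_y\},\qquad\tilde h=\tilde\Lambda-\Lambda_0$$

defines a maximizer of $Q$, and $\Psi=2\int G_y(U_y)\,dy$.

(i) Fix $j$ and condition on the visits. The $e_{ij}$ are independent and centered. By (5.1), $Ee^{ze_{ij}}\le1+Cz^2/\Delta_{ij}$ for long intervals and $|z|\le c\omega$. Apply Doob's inequality along the ordered left endpoints and along the ordered right endpoints, and then average over the visits. For every interval $J$ this gives

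$$P\Big(\sup_{J'\subset J}|Z(1_{J'})|>z\Big)\le C\exp\Big\{-c\min\Big(\frac{z^2}{n\kappa|J|},\,z\omega\Big)\Big\},\tag{5.7}$$

where $J'$ runs over intervals.

Let $y=\Lambda_0(t)$, and let $u_y$ be the left end of $U_y$ (equal to $\tau$ if $U_y$ is empty). We have $G_y(U_y)\ge0$ and $|u_y-t|\le C\eta\le\omega$. The penalty in $G_y$ is at least $cn\kappa(u_y-t)^2$. Applying (5.7) on dyadic shells gives

$$P(|u_y-t|>z\delta)\le Ce^{-cz^3},\qquad EG_y(U_y)^2\le CD^2.$$

Hence $P(|\tilde h(t)|>z\delta)\le Ce^{-cz^3}$ for $t\in I^\circ$. This proves the moment bounds. Using a grid and monotonicity, it also shows that $|\tilde h|\le\eta/2$ on $I^\circ$ w.h.p. Levels outside the range of $\Lambda_0$ contribute at most $\eta\Theta D=o(D)$ to $E\Psi$, by (5.7).

For a subject in group $l$, put $q_l(g)=EZ_i(g)^2$. Condition C gives

$$\operatorname{Cov}(\Delta N_j,\Delta N_{j'}\mid T)=1\{j=j'\}\Delta_j+O(\Delta_j\Delta_{j'}).$$

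It follows that

$$q_l(g)=\begin{cases}\langle\mathsf H_lg,g\rangle+O(\|g\|_2^2)&\text{under D1},\\ \int b_lg^2+\langle\mathsf K_lg,g\rangle&\text{under D2},\end{cases}\tag{5.8}$$

where $\mathsf K_l$ has a bounded kernel that vanishes near the diagonal.

Under D1, $\mathsf H_l$ is multiplication by a function $a_{l,n}$ minus the integral operator whose kernel, for $|s-t|\ge\omega$, is

$$\frac{g_l(s\wedge t,s\vee t)}{|\Lambda_0(s)-\Lambda_0(t)|}=\frac{3a_l(t)}{2|s-t|}+O(|s-t|^{\alpha_0-1}),\tag{5.9}$$

after decreasing $\alpha_0$ if necessary. The function $a_{l,n}(t)$ is the integral of this kernel over $s$, plus a bounded term. Thus

$$a_{l,n}(t)=\kappa a_l(t)+O\{\log\log n+|\log\operatorname{dist}(t,\partial I)|\}.\tag{5.10}$$

Fix an interior Lebesgue point $t$ of all the $a_l$ and $b_l$. Consider the contribution of group $l$ to the process $s\mapsto\delta Z(1_{(t,t+s\delta]})$, with the sign reversed for $s<0$. By (5.8) and (5.10), its covariance converges to that of $\sqrt{p_lb_l(t)}\,W_l$. The fourth moments of its summands add up to $O(\delta^2/\omega^2)=o(1)$, and (5.7) gives tightness. So it converges to this Brownian motion, uniformly on compact sets. The same argument applies to the kept and redrawn parts of the two data sets.

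At the level $y=\Lambda_0(t)+z\delta$, the argmax theorem [van der Vaart and Wellner (1996), Theorem 3.2.2] shows that $(u_y-t)/\delta$ converges to the minimizer of

$$\sum_{l\in S}\sqrt{p_lb_l(t)}\,W_l(s)+A_S(t)\{\lambda_0(t)s^2/2-zs\}.$$

The convergence is joint over $S$, the two data sets and finitely many $z$. Since

$$\tilde\Lambda(t)>y\ \Rightarrow\ t\in U_y\ \Rightarrow\ \tilde\Lambda(t)\ge y,$$

the stated limit for $\tilde h(t)$ follows. At $z=0$, Brownian scaling and uniform integrability give

$$\delta\,EG_y(U_y)\to\mathfrak m\,B_S(t)^{2/3}\{A_S(t)\lambda_0(t)\}^{-1/3}.$$

Integrating with $dy=\lambda_0(t)\,dt$ gives $E\Psi/D\to m_S$.

(ii) Let $\tilde h'$ correspond to $Z'$, and put $\phi=(\tilde h'-\tilde h)_+\wedge z$ with $z>0$. Then

$$\tilde h+\phi=\operatorname{median}(\tilde h,\tilde h',\tilde h+z),\qquad\tilde h'-\phi=\operatorname{median}(\tilde h',\tilde h,\tilde h'-z),$$

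and both functions belong to $\mathcal C$. Adding the two instances of (5.6) gives

$$n\kappa\int A(\tilde h'-\tilde h)\phi\le z\|Z'-Z\|_{\rm TV}.$$

Divide by $z$, let $z\downarrow0$, and then interchange $Z$ and $Z'$.

(iii) We first show that w.h.p., for all $z\ge\omega$ and all intervals $J\subset I$ of length at most $z$,

$$\Big|\int_JA\tilde h\Big|\le\Theta\,\delta^{3/2}z^{1/2}.\tag{5.11}$$

At a cost of $C\eta^2$, we may assume that a $C\eta$-neighborhood of $J$ lies in $I^\circ$. Choose a trapezoidal function $\varphi$ such that $\varphi(\tilde\Lambda)$ equals $1$ on $J$ and vanishes outside this neighborhood. Since $|\tilde h|\le\eta/2$ there, adding a small multiple of $\pm\varphi(\tilde\Lambda)$ to $\tilde h$ gives an element of $\mathcal C$. By (5.6),

$$n\kappa\int A\tilde h\,\varphi(\tilde\Lambda)=Z(\varphi(\tilde\Lambda)).$$

The function $\varphi(\tilde\Lambda)$ is an average of indicators of intervals of length at most $Cz$. By (5.7) and a union bound, the right side is at most $C\log^2n\,\sqrt{n\kappa z}$ in absolute value. Replacing $\varphi(\tilde\Lambda)$ by $1_J$ in the integral changes it by $O(\eta^2)$. This proves (5.11).

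Under D1, (5.10) and (i) give $E\|(a_{l,n}-\kappa a_l)\tilde h\|_2^2\le C\delta^2(\log\log n)^2$. Since $A$ is Hölder continuous, the kernel (5.9) equals

$$\frac{3a_l(t)}{2A(t)}\,\frac{A(s)}{|s-t|}+O(|s-t|^{\alpha_0-1}).$$

The error term defines a uniformly bounded operator on $L_2$. For the main term, integration by parts and (5.11) give

$$\Big|\int_{|s-t|\ge\omega}\frac{A(s)\tilde h(s)}{|s-t|}\,ds\Big|\le\Theta\,\delta^{3/2}\omega^{-1/2}\le\delta .$$

This proves the assertion under D1.

Under D2, approximate $\mathsf K(t,s)/A_S(s)$ in $L_2(I^2)$ by step functions on rectangles. Then use (5.11), the bound $E\|\tilde h\|_2^2\le C\delta^2$ and the uniform convergence $A\to A_S$. □

LEMMA 4. *Let $g$ range over a subset of $\mathcal C-\mathcal C$ containing $0$. Let $f_g$ be functions of one subject with $f_0=0$ and*
$$|f_g-f_{g'}|\le\sum_{j\le K}\xi_j\,|g-g'|(T_j).$$
*Suppose that, for each $q\ge2$, the measure $E\sum_j\xi_j^q1\{T_j\in\cdot\}$ has density at most $q!s^2M^{q-2}$. Then w.h.p.*
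$$\sup_g\Big|\sum_i(f_g-Ef_g)\Big|\le C(s\sqrt{n\eta}+M).$$
*In particular, the bound is $\beta\Theta D$ if $\xi_j$ is $\beta$ times the sum of $\Delta N/\Delta+1$ over the long intervals adjacent to $T_j$.*

PROOF. The class $\mathcal C-\mathcal C$ has $L_2$-bracketing entropy at most $C/u$, with brackets of width at most $4\eta$. So (5.3) applies with parameters $Cs\eta$ and $CM\eta$, and with $\mathcal H(u)\le Cs/u$. In the special case, (5.1) allows $s=C\beta\sqrt\kappa$ and $M=C\beta/\omega$. □

From now on, $\hat h$ denotes a maximizer of $L$ over $\mathcal C$.

LEMMA 5. *There is a sequence $\varrho_n\to0$, with $\varrho_n=C\log^{-1/8}n$ under* D1, *such that*
$$E\big\{|F^\eta-\Psi|+H(\hat h-\tilde h)+d_{\rm sh}^2(\hat h)+|L_{\rm sh}(\hat h)|\big\}\le\varrho_nD .$$

PROOF. For $h\in\mathcal C$ we have $|x|\le C\varepsilon$ on long intervals, $H(h)\le\Theta D$ and

$$L_{\rm lo}(h)=Z(h)-\sum_{\rm long}\Delta N\psi(x).$$

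Lemma 4 with $\beta=C\varepsilon$ shows that w.h.p., uniformly on $\mathcal C$,

$$2L_{\rm lo}(h)=2Z(h)-H(h)+O(\varepsilon\Theta D).$$

Put $\mathcal E=\sum_{l\in S}\|(\mathsf H_l-\kappa a_l)\tilde h\|_2$ and $g=h-\tilde h$. Expanding around $\tilde h$ and using (5.6),

$$2Z(h)-H(h)\le\Psi+n\mathcal E\|\tilde h\|_2+2n\mathcal E\|g\|_2-H(g).$$

Since $H(g)\ge cn\|g\|_2^2$, we obtain

$$2L_{\rm lo}(h)\le\Psi-\tfrac12H(h-\tilde h)+\mathcal R,\qquad2L_{\rm lo}(\tilde h)\ge\Psi-\mathcal R,\tag{5.12}$$

where $\mathcal R=Cn(\mathcal E^2+\mathcal E\|\tilde h\|_2)+\varepsilon\Theta D$. By Lemma 3, $E\mathcal R=o(D)$, and $E\mathcal R\le D'$ under D1.

Under D1, splitting the short intervals at length $\delta$ gives

$$d_{\rm sh}^2(h)\le Cn\{\delta\|h\|_1+\|h\|_2^2\log\log n\}.$$

Hence $Ed_{\rm sh}^2(\tilde h)\le D'$. Now use $(1-\vartheta_n)\tilde h$ as a competitor. Concavity of $L_{\rm lo}$ and Lemma 1(ii) give

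$$F^\eta\ge\Psi-\vartheta_n\Psi-\mathcal R-C\vartheta_n^{-1}\{d_{\rm sh}^2(\tilde h)+D'\}.$$

On the other hand, (5.12) and Lemma 1(ii) give

$$F^\eta\le\Psi-\tfrac12H(\hat h-\tilde h)+\mathcal R+2L_{\rm sh}(\hat h),\qquad L_{\rm sh}(\hat h)\le-c\,d_{\rm sh}^2(\hat h)+CD'.$$

Comparing these three inequalities proves the lemma. □

Lemmas 2, 3 and 5 prove (2.2). The error in Lemma 5 is too large for a central limit theorem, so we pass to the effect of a single subject.

Write $F^{\eta,-i}$, $\hat h^{-i}$ and $\tilde h^{-i}$ for the quantities computed without subject $i$, keeping $\mathcal C$ and the penalty in $Q$ unchanged. Lemmas 1, 3, 4 and 5 hold for the reduced sample, uniformly in $i$. Indeed, only one summand is removed, and $\mathsf H_l$ has norm $O(\kappa)$.

LEMMA 6. *We have $\sum_iE\{F^\eta-F^{\eta,-i}-2Z_i(\tilde h^{-i})\}^2=o(D)$.*

PROOF. Let $L_i$ be the contribution of subject $i$ to $L$, and let $\dot L_i$ be its derivative. The first-order condition at $\hat h$ and concavity of $L-L_i$ give

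$$L_i(\hat h)+\dot L_i(\hat h)(\hat h^{-i}-\hat h)\le\tfrac12(F^\eta-F^{\eta,-i})\le L_i(\hat h).\tag{5.13}$$

Let $\hat w$ and $w'$ be the values of $w$ at $\hat h$ and $\hat h^{-i}$. The long intervals contribute $Z_i(\hat h^{-i})$ to the left side of (5.13) and $Z_i(\hat h)$ to the right side. In both cases the error is at most $C\eta^2\sum_{j\ \rm long}\Delta N/\Delta^2$. A short interval contributes $\Delta N(\log\hat w+w'/\hat w-1)-\Delta\hat h^{-i}$ to the left side, and

$$w'/\hat w-1\ge-(1-w')_+-(1-1/\hat w)_+\ge-2|\sqrt{w'}-1|-|\log\hat w|.$$

The expression in braces in the lemma is therefore bounded in absolute value by a constant times

$$|Z_i(\hat h^{-i}-\tilde h^{-i})|+|Z_i(\hat h-\tilde h)|+|Z_i(\tilde h-\tilde h^{-i})|+\eta^2\sum_{j\ \rm long}\frac{\Delta N}{\Delta^2}+\sum_{j\ \rm short}\big\{\eta+\Delta N|\sqrt{w'}-1|+\Delta N|\log\hat w|\big\}.$$

We show that each term has expected sum of squares $o(D)$.

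For fixed $g$, $EZ_i(g)^2\le CH(g)/n$. Independence and Lemma 5 therefore handle the first term. They also handle the term containing $w'$, by (5.1).

For the second term, apply Lemma 4 to $f_g=Z_i(g)^21\{N_i(\tau)\le\log^2n\}$, with $\beta=\varepsilon\Theta$. W.h.p.,

$$\sum_iZ_i(\hat h-\tilde h)^2\le CH(\hat h-\tilde h)+\varepsilon\Theta D,$$

and Lemma 5 applies.

For the third term, the two instances of (5.6) show that $Z_i(\tilde h-\tilde h^{-i})\ge0$. This quantity is at most $\varepsilon\Theta$ w.h.p. Since $EZ_i(\tilde h^{-i})=0$,

$$\sum_iEZ_i(\tilde h-\tilde h^{-i})^2\le\varepsilon\Theta\,EZ(\tilde h)+o(1)\le\varepsilon\Theta D.$$

Here we used $2Z(\tilde h)=\Psi+n\kappa\int A\tilde h^2$.

The fourth term and the term $\eta$ contribute at most $Cn\eta^4/\omega^2+Cn\omega\eta^2=o(D)$.

It remains to prove that, under D1,

$$E\sum_{\rm short}(\Delta N)^2\log^2\hat w=o(D).\tag{5.14}$$

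The first-order condition at $\hat h$ in the direction $-\hat h$ gives

$$\sum\Delta N\,\psi(1/\hat w-1)\le L(\hat h)=F^\eta/2.\tag{5.15}$$

Also $\hat w\le1+2\eta/\Delta$. Thus $|\log\hat w|\le C\log n$ w.h.p. on all intervals containing an event. Short intervals with $\Delta N\ge2$ then contribute $O(n\omega^3\log^2n)=o(D)$. So we may replace $(\Delta N)^2$ by $\Delta N$ in (5.14). There are three cases.

- Intervals with $\hat w\le1/\log n$ contribute at most $C(\log\log n)^2EF^\eta/\log n=o(D)$, by (5.15).
- Intervals with $\hat w>1$ and $\Delta\le\delta$ contribute at most $Cn\int_0^{C\delta}u\log^2(1+C\eta/u)\,du\le Cn\delta^2(\log\log n)^2=o(D)$.
- On the remaining intervals $|\log\hat w|\le C\log\log n$.

For the last case, use the identity

$$2L_{\rm sh}(\hat h/2)-L_{\rm sh}(\hat h)=\sum_{\rm short}\Delta N\log\frac{(1+\hat w)^2}{4\hat w}.$$

The logarithm on the right is at least $c\min(|\log\hat w|,\log^2\hat w)$. The left side has expectation at most $C\varrho_nD$, by Lemmas 1(ii) and 5. So these intervals contribute at most $C\varrho_nD\log\log n=o(D)$. This proves (5.14). □

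We can now finish the proof of Theorem 2.1. By Lemma 2, we may replace each $F_S$ by $F_S^\eta$, with an $L_2$ error of at most $\Theta$.

Order the subjects by their rank within their group divided by the group size. Let $\mathcal F_i$ be generated by the first $i$ subjects. For subject $i$ in group $l$, put

$$u_i=E\Big(\sum_{S\ni l}c_S\tilde h_S^{-i}\,\Big|\,\mathcal F_{i-1}\Big).$$

The $i$th martingale difference of $G_n$ is unchanged if we subtract from $G_n$ a variable that does not involve subject $i$. Lemma 6 and orthogonality of martingale differences therefore give

$$E\Big\{G_n-EG_n-2\sum_iZ_i(u_i)\Big\}^2=o(D).\tag{5.16}$$

The $Z_i(u_i)$ are martingale differences with conditional variances $q_l(u_i)$. Their fourth moments add up to at most $Cn\eta^4/\omega^2=o(D^2)$.

By (5.8), Lemma 3(iii) and Jensen's inequality, uniformly in $i$,

$$E\Big|q_l(u_i)-\kappa\int b_lu_i^2\Big|=o(\kappa\delta^2).$$

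We have $\|u_i\|_\infty\le C\eta$. By Lemma 3(ii), replacing an earlier subject by an independent copy changes $\int b_lu_i^2$ by at most $C\eta(V+V')/(n\kappa)$, where $V$ and $V'$ are the two total variations. The Efron–Stein inequality gives

$$\operatorname{Var}\int b_lu_i^2\le\frac{C\eta^2}{n\kappa}=o(\delta^4).$$

Finally, $Eu_i(t)^2$ is the expected product of two copies of $\sum_{S\ni l}c_S\tilde h_S^{-i}(t)$ that share the first $i-1$ subjects and are otherwise independent. If $i/n\to\theta$, Lemma 3(i) gives, for almost every $t$,

$$\delta^{-2}Eu_i(t)^2\to E\{\chi_l(t)\chi_l^\theta(t)\}.$$

The left side is bounded on $I^\circ$, and $I\setminus I^\circ$ contributes $O(\eta^3/\delta^2)=o(1)$ to its integral. Since $n\kappa\delta^2=D$, dominated convergence yields

$$\frac4D\sum_iq_l(u_i)\longrightarrow\sigma_c^2\quad\text{in }L_1,$$

where $l$ is the group of subject $i$. The martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1] and (5.16) complete the proof. □

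### 5.2. *Proof of Theorem 3.1.*

Under $H_0$, $R_n=\sum_lF_{\{l\}}-F_{[k]}$. Thus (i) follows from Theorem 2.1, except for the positivity of $\sigma^2$.

Let $\chi_{l,q}$ be the component of $\chi_l(t)$ in the $q$th Wiener chaos. Then

$$E\{\chi_l(t)\chi_l^\theta(t)\}=\sum_q\theta^qE\chi_{l,q}^2 .$$

So (2.3) is positive if $\chi_l(t)$ is not almost surely zero, for almost every $t$. The variables $\zeta_{\{l\}}(t)$ and $\zeta_{[k]}(t)$ are centered and nondegenerate. They are functionals of two Brownian motions with correlation $\{p_lb_l(t)/B_{[k]}(t)\}^{1/2}<1$. By the chaos expansion their correlation is at most this number, so they are not equal. Hence $\sigma^2>0$.

In (ii), $a_l=b_l=a$ for all $l$. By Brownian scaling, the variables $\zeta_S(t)$ and $\zeta_S^\theta(t)$ are jointly distributed as $\{\lambda_0(t)/a(t)\}^{1/3}$ times variables whose law depends only on $\theta$ and $p_1,\dots,p_k$. Substitution in (2.2) and (2.3) gives the formulas for $\mu$ and $\sigma^2$.

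Finally, $rR_n$ has mean $\nu_n\to\infty$ and variance asymptotic to $2\nu_n$. Both $rR_n$ and $\chi^2_{\nu_n}$ are asymptotically normal with this mean and variance, which proves the last assertion. □

### 5.3. *Proof of Theorem 3.2.*

Draw $m$ independent random reassignments. Let $R^{(0)}=R_n$, and let $R^{(1)},\dots,R^{(m)}$ be the reassigned statistics. Classify each subject by its $m+1$ group labels. This gives $k^{m+1}$ types, with proportions converging in probability to $p_{l_0}\cdots p_{l_m}$. We condition on the reassignments and treat the types as groups, passing to subsequences along which the proportions converge almost surely.

For a union $S$ of types, let $\Lambda_S$ be the average of the mean functions of its subjects, and put

$$F'_S=2\{\max\ell_S-\ell_S(\Lambda_S)\}.$$

The visit law is common to all subjects. The expectation of $\ell_S$ is therefore the same as if every subject had mean function $\Lambda_S$, and the proofs of Lemmas 1(i) and 2 apply with $\Lambda_S$ in place of $\Lambda_0$. In particular, $F'_S\le\Theta D$ w.h.p.

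If $S_1,\dots,S_k$ are the groups under assignment $b$ and $S_0$ is the pooled sample, then

$$R^{(b)}=\sum_lF'_{S_l}-F'_{S_0}+2\sum_l\{\ell_{S_l}(\Lambda_{S_l})-\ell_{S_l}(\Lambda_{S_0})\}.\tag{5.17}$$

(i) For $b=0$, the last term of (5.17) is at least $cn$ with probability tending to one. This follows from the law of large numbers and (5.2). For $b=1$ that term is $o_p(n)$, because $\Lambda_{S_l}$ and $\Lambda_{S_0}$ are mixtures of the same functions with asymptotically equal weights. Hence $E\hat p_n=P(R^{(1)}\ge R^{(0)})\to0$.

(ii) Write $\rho=\rho_n$, so that $n\rho^2=c_0^2\sqrt D$. By Taylor expansion, the last term of (5.17) has mean $\{\Gamma1\{b=0\}+o(1)\}\sqrt D$. Its variance is $O(n\rho^2)=o(D)$.

Generate the data from a sample with process law $P_0$, keeping the visits and replacing each process with probability $\rho$ by a draw from the appropriate $P_l$. Let $F_S$ refer to the sample before replacement. We claim that

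$$F'_S-F_S=o_p(\sqrt D).\tag{5.18}$$

Use primes for the counts after replacement and for the increments of $\Lambda_S$. Then $|\Delta'/\Delta-1|\le C\rho$. By Lemma 2, both maximizations can be restricted to $\|h\|_\infty\le\eta$.

Put $\vartheta=n^{-1/5}$. Let $\mathcal C_0$ consist of the $h\in\mathcal C$ for which $(1-\vartheta/2)\Lambda_0+h$ is nondecreasing on $I$. Since $\rho=o(\vartheta)$, the set $\mathcal C_0$ lies in both feasible sets and contains $1-\vartheta$ times each of them. By concavity, restricting to $\mathcal C_0$ changes each maximum by at most $\vartheta\Theta D=o(\sqrt D)$.

On $\mathcal C_0$, the difference of the two criteria is

$$\sum\{\Delta N'\log(1+\Delta h/\Delta')-\Delta N\log(1+\Delta h/\Delta)\}.\tag{5.19}$$

First consider intervals of length at most $\omega_1=n^{-1/7}$.

- For a subject that was not replaced, the summand is bounded in absolute value by $C\rho\Delta N\eta/\Delta$ if $\Delta\ge4\eta$, and by $C\rho\Delta N/\vartheta$ otherwise.
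- For a replaced subject, the corresponding bounds are $C(\Delta N+\Delta N')\eta/\Delta$ and $C(\Delta N+\Delta N')\{\log n+\log(1+\eta/\Delta)\}$.

The expected sum of these bounds is at most

$$Cn\rho(\eta\omega_1+\eta^2/\vartheta)\le\Theta(n^{3/28}+n^{7/60})=o(\sqrt D).$$

Next consider the longer intervals. The derivative of $\Delta\mapsto\Delta\log(1+\Delta h/\Delta)$, with $\Delta h$ held fixed, is $O(x^2)$. The expectation of their contribution to (5.19) is therefore $O(\rho\Theta D)$, uniformly on $\mathcal C_0$. Lemma 4 applies with $s=C\sqrt{\rho\kappa}$ and $M=C/\omega_1$. It bounds the centered contribution by

$$\Theta\sqrt\rho\,D+Cn^{1/7}\le\Theta n^{1/8}+Cn^{1/7}=o(\sqrt D).$$

This proves (5.18).

Before replacement, all the $R^{(b)}$ have the same mean. By Theorem 2.1, their centered versions divided by $\sqrt D$ converge jointly to an exchangeable Gaussian vector with variances $\sigma^2$. Write the common covariance as $\sigma^2-\sigma_\pi^2$. It does not depend on $m$, so it is nonnegative and $\sigma_\pi\le\sigma$.

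Moreover, $2\sigma_\pi^2$ is the value of (2.3) for $R^{(0)}-R^{(1)}$. For the type $(1,1)$, the variable $\chi$ is the difference of two slopes driven by Brownian motions with correlation $p_1<1$. The argument of Section 5.2 gives $\sigma_\pi>0$.

Combining this with (5.17) and (5.18), we find that under the alternatives

$$D^{-1/2}(R^{(0)}-R^{(b)})_{b=1}^m\longrightarrow\{\Gamma+\sigma_\pi(\xi_0-\xi_b)\}_{b=1}^m$$

in distribution, where the $\xi_b$ are independent standard normal variables. The proportion of $b\in\{1,\dots,m\}$ with $R^{(b)}\ge R^{(0)}$ differs from $\hat p_n$ by at most $m^{-1/2}$ in $L_2$. Letting $n\to\infty$ and then $m\to\infty$ shows that $\hat p_n$ converges in distribution to $1-\Phi(\xi_0+\Gamma/\sigma_\pi)$. This gives the stated power. □
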